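\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\om{\omega}
\def\E{{\mathcal E}(X,\omega)}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rqe}[lem]{Remark}
\newtheorem{exas}[lem]{Examples}

\begin{document}

\title[Attenuation of singularities]
{Attenuation of singularities and the Chern-Levine-Nirenberg
inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\om)$ be compact and K\"ahler. Coman, Guedj and Zeriahi
proved that composing an $\om$-plurisubharmonic function with a
sublinear convex weight produces a function of full Monge-Amp\`ere
mass. We deduce this from one integration by parts and Chebyshev's
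inequality. The argument also bounds the mass of the sublevel sets.
\end{abstract}

\maketitle

\section*{Introduction}

The complex Monge-Amp\`ere operator of Bedford and Taylor
\cite{BT82} acts on bounded plurisubharmonic (psh) functions. One can
try to reach an unbounded function through its truncations, but part
of their mass may then escape to the poles. On a compact K\"ahler
manifold, the functions for which no mass escapes form a class
introduced by Guedj and Zeriahi \cite{GZ07}. This note concerns a
basic way of producing such functions.

Fix a compact K\"ahler manifold $(X,\om)$ of dimension $n$ and put
$V=\int_X\om^n$. We write $PSH(X,\om)$ for the set of $\om$-psh
functions, that is, of functions $u\in L^1(X)$ which are locally the
sum of a psh function and a smooth one and satisfy
$\om_u:=\om+dd^cu\geq0$. For a real number $s>0$ we set
$u_s:=\max(u,-s)$.

\vskip.2cm
\noindent{\bf Definition} (\cite{GZ07}, \cite{CGZ}){\bf.}
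{\it An $\om$-psh function $u$ belongs to $\E$ if
$$
m_u(s):=\int_{\{u\leq-s\}}\om_{u_s}^n\longrightarrow0
\quad\text{as }s\to+\infty.
$$
It belongs to $DMA(X,\om)$ if the measures $\om_{v_j}^n$ converge
weakly to one and the same limit, denoted by $\om_u^n$, for all
sequences $(v_j)$ of bounded $\om$-psh functions which decrease
to $u$.}
\vskip.2cm

Our purpose is to give a short proof of the main theorem of Coman,
Guedj and Zeriahi \cite{CGZ}.

\vskip.2cm
\noindent{\bf Theorem.} {\it Suppose that $\f\in PSH(X,\om)$ satisfies
$\f\leq-1$, and that $\chi:\R^-\to\R^-$ is convex and increasing, with
$\chi'(-1)\leq1$ and $\chi'(-\infty)=0$. Then
$$
\chi\circ\f\in\E\subset DMA(X,\om),
$$
and the measure $\om_{\chi\circ\f}^n$ vanishes on pluripolar sets.}
\vskip.2cm

The weight $\chi$ is smooth in \cite{CGZ}. We do not need this, and
$\chi'$ stands for the left derivative.

The argument is as follows. The integral of $|\f|$ against
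$\om_v^n$ grows at most \emph{linearly} with the oscillation of a
bounded $\om$-psh function $v$ (Lemma \ref{L:CLN}). If
$u=\chi\circ\f$ and $s=1+|\chi(-t)|$, then $|\f|>t$ on
$\{u\leq-s\}$, so that
$$
m_u(s)\leq\frac1t\int_X|\f|\,\om_{u_s}^n
\leq\frac1t\left(\int_X|\f|\,\om^n+nVs\right).
$$
The right-hand side tends to $0$ as $t\to+\infty$, because $s=o(t)$.

\vskip.1cm

Let us compare this with earlier work. The weights $-(-x)^p$, $0<p<1$,
appear in \cite[Example 2.14]{GZ07}. For a general weight, the proof
in \cite{CGZ} expands $\om_{\chi\circ\f}^n$ into $2n+1$ terms, and
controls them by constructing two families of twisted Monge-Amp\`ere
operators, one of which involves $d\f\wedge d^c\f$
\cite[Theorems 2.4 and 2.5]{CGZ}. Today one can instead note that
$\chi\circ\f\geq\e\f-C_\e$ for $0<\e<1$, that $\e\f$ has non
pluripolar mass at least $(1-\e)^nV$, and invoke the monotonicity
theorem of Witt Nystr\"om \cite{WN}; an argument of this type ends the
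proof of \cite[Lemma 2.2]{Lu}. The work is then done by the
monotonicity theorem. Its short proofs, due to Lu \cite{Lu} and to
Dang, Do and Pham \cite{DDP}, glue rescaled potentials, compare their
masses by plurifine locality and take successive limits. The estimate
above needs no expansion, gradient term, glued potential or
comparison principle, and it comes with a rate.

Lemma \ref{L:CLN} is not new. It is the global Chern-Levine-Nirenberg
inequality of \cite{GZ05}, and we take its form and its short proof
from the bounded case of \cite[Lemma 3.1]{Lu}. Our contribution is the
observation that this inequality, applied to the truncations of
$\chi\circ\f$ and tested against $\f$ itself, already gives full mass.
We do not know of an earlier occurrence of this argument.

\vskip.1cm

Section \ref{S:general} lists the classical facts about bounded
functions that we assume. It also recalls a proof of the inclusion
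$\E\subset DMA(X,\om)$, which \cite{CGZ} quotes from \cite{GZ07}, so
that no result on Monge-Amp\`ere measures of unbounded functions is
taken for granted. The Theorem is proved in Section \ref{S:atten}. In
Section \ref{S:conclusion} we recover the formula for
$\om_{\chi\circ\f}^n$ which accompanies it in \cite{CGZ}, and we give
two examples.

\section{General properties}\label{S:general}

\subsection{Bounded functions}

We use the following facts of Bedford-Taylor theory
(\cite{BT82}, \cite{BT87}; see also \cite{De93}, \cite{GZ07}). All the
functions in this list are bounded and $\om$-psh.

\begin{itemize}
\item[(A)] \emph{Mass and Stokes' formula.} The product
$\om_{w_1}\wedge\dots\wedge\om_{w_n}$ is a positive measure of mass
$V$, symmetric in the $w_i$, which vanishes on pluripolar sets. For
$T=\om_{w_2}\wedge\dots\wedge\om_{w_n}$ one has
$$
\int_Xv\,dd^cw\wedge T=\int_Xw\,dd^cv\wedge T.
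$$
\item[(B)] \emph{Locality.}
$\1_{\{v>w\}}\,\om_v^n=\1_{\{v>w\}}\,\om_{\max(v,w)}^n$.
\item[(C)] \emph{Continuity.} If $v_j\searrow v$ and $w_j\searrow w$,
then $w_j\,\om_{v_j}^n\to w\,\om_v^n$ weakly.
\end{itemize}

The estimate of $m_u(s)$ in Section \ref{S:atten} relies on (A) alone.
Facts (B) and (C) serve to set up the class $\E$.

\subsection{The class $\E$}

Let $u\in PSH(X,\om)$. For $0<s\leq r$, applying (B) to $v=u_r$ and
$w=-s$ gives
\begin{equation}\label{e:loc}
\mu_s(u):=\1_{\{u>-s\}}\,\om_{u_s}^n=\1_{\{u>-s\}}\,\om_{u_r}^n.
\end{equation}
Hence the measures $\mu_s(u)$ increase with $s$. Their limit $\mu(u)$
vanishes on pluripolar sets, since each of them does. Moreover
$m_u(s)=V-\mu_s(u)(X)$ decreases to $V-\mu(u)(X)$, so that
\begin{equation}\label{e:E}
u\in\E\iff\inf_{s>0}m_u(s)=0\iff\mu(u)(X)=V.
\end{equation}

The next result is due to Guedj and Zeriahi \cite{GZ07}. The proof is
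the usual semicontinuity argument (compare \cite[Theorem 2.3]{DDL}).

\begin{pro}\label{P:DMA}
If $u\in\E$, then $u\in DMA(X,\om)$ and $\om_u^n=\mu(u)$. In
particular $\om_u^n$ vanishes on pluripolar sets.
\end{pro}

\begin{proof}
Let $v_j$ be bounded $\om$-psh functions decreasing to $u$. By weak
compactness, it is enough to show that every cluster value $\nu$ of
$(\om_{v_j}^n)$ equals $\mu(u)$. Fix $s>0$, write
$v_{j,s}=\max(v_j,-s)$ and set
$$
h_j=1+v_{j,s+1}-v_{j,s},\qquad h=1+u_{s+1}-u_s.
$$
These functions take values in $[0,1]$, with $h_j=0$ on
$\{v_j\leq-s-1\}$ and $h=1$ on $\{u>-s\}$. Using (B), (C) and
(\ref{e:loc}) in turn, we get
$$
\om_{v_j}^n\geq h_j\,\om_{v_j}^n=h_j\,\om_{v_{j,s+1}}^n
\longrightarrow h\,\om_{u_{s+1}}^n\geq\mu_s(u).
$$
Thus $\nu\geq\mu_s(u)$ for all $s$, whence $\nu\geq\mu(u)$. Both
measures have mass $V$, so they coincide.
\end{proof}

\section{Attenuation of singularities}\label{S:atten}

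\subsection{The Chern-Levine-Nirenberg inequality}

We write $\|\f\|_1=\int_X|\f|\,\om^n$.

\begin{lem}\label{L:CLN}
Let $\f,v\in PSH(X,\om)$, with $\f\leq0$ and $-s\leq v\leq0$. Then
$$
\int_X|\f|\,\om_v^n\leq\|\f\|_1+nVs.
$$
\end{lem}

\begin{proof}
By truncation and monotone convergence we may assume that $\f$ is
bounded. Set $T=\sum_{k=0}^{n-1}\om_v^k\wedge\om^{n-1-k}$, so that
$\om_v^n-\om^n=dd^cv\wedge T$. Since $0\leq-v\leq s$ and
$dd^c\f\wedge T\leq\om_\f\wedge T$, it follows from (A) that
\[
\int_X(-\f)\,(\om_v^n-\om^n)=\int_X(-v)\,dd^c\f\wedge T
\leq s\int_X\om_\f\wedge T=nVs.\qedhere
\]
\end{proof}

\subsection{Proof of the Theorem}

Put $u=\chi\circ\f\leq0$, where
$\chi(-\infty)=\lim_{x\to-\infty}\chi(x)$.

We first recall why $u$ is $\om$-psh. For $t\geq1$, the function
$\chi\circ\f_t$ is upper semicontinuous. It is the supremum over
$y\leq-1$ of the functions $\chi(y)+\chi'(y)(\f_t-y)$, which are
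$\om$-psh because $0\leq\chi'(y)\leq1$. Hence $\chi\circ\f_t$ is
$\om$-psh, and so is the decreasing limit $u\geq\chi(-1)+\f+1$.

Now fix $t\geq1$ and let $s=1+|\chi(-t)|$. Where $\f\geq-t$ we have
$u\geq\chi(-t)>-s$. Therefore $|\f|>t$ on $\{u\leq-s\}$, and Lemma
\ref{L:CLN} with $v=u_s$ yields
\begin{equation}\label{e:main}
m_u(s)\leq\frac1t\int_X|\f|\,\om_{u_s}^n
\leq\frac{\|\f\|_1+nV\,(1+|\chi(-t)|)}{t}.
\end{equation}
As $\chi'(-\infty)=0$, we have $\chi(-t)/t\to0$ when $t\to+\infty$.
Thus $\inf_sm_u(s)=0$, and $u\in\E$ by (\ref{e:E}). The remaining
assertions are Proposition \ref{P:DMA}. \qed

\begin{rqe}
Lemma \ref{L:CLN} is most often used with $s=1$, where it says that
the Monge-Amp\`ere capacity of $\{\f<-t\}$ is $O(1/t)$. Combining this
with the bound $\om_{u_s}^n\leq s^n\,{\rm Cap}_\om$, $s\geq1$, only
gives $m_u(s)=O(s^n/t)$, which tends to $0$ when
$\chi(-t)=o(t^{1/n})$. Applying the lemma to $u_s$ without rescaling
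replaces $s^n$ by $s$. This is why every sublinear weight is reached.
\end{rqe}

\section{Concluding remarks}\label{S:conclusion}

\subsection{The measure $\om_{\chi\circ\f}^n$}

In \cite[Corollary 2.6]{CGZ} the Theorem is obtained together with a
formula for $\om_{\chi\circ\f}^n$, for weights of class $C^2$ with
$\chi(-\infty)=-\infty$. That formula can be read off afterwards. We
need two more standard facts about a bounded $\om$-psh function
$\psi\leq-1$, both consequences of \cite{BT82}, \cite{BT87}. First, the
positive measures
$$
\alpha_\ell(\psi)=\om_\psi^\ell\wedge\om^{n-\ell},\qquad
\beta_\ell(\psi)=d\psi\wedge d^c\psi\wedge\om_\psi^\ell\wedge
\om^{n-1-\ell}
$$
have the locality property (B). Second, the chain rule holds as for
smooth functions: with $a=\chi'\circ\psi$,
\begin{equation}\label{e:chain}
\begin{split}
\om_{\chi\circ\psi}^n={}&\sum_{\ell=0}^n\binom n\ell
a^\ell(1-a)^{n-\ell}\,\alpha_\ell(\psi)\\
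&+n\,(\chi''\circ\psi)\sum_{\ell=0}^{n-1}\binom{n-1}\ell
a^\ell(1-a)^{n-1-\ell}\,\beta_\ell(\psi).
\end{split}
\end{equation}
For an arbitrary $\om$-psh function $\f\leq-1$, locality allows us to
define $\alpha_\ell(\f)$ and $\beta_\ell(\f)$ as the $\sigma$-finite
measures carried by $\{\f>-\infty\}$ which agree with
$\alpha_\ell(\f_t)$ and $\beta_\ell(\f_t)$ on $\{\f>-t\}$, for each
$t>1$.

\begin{cor}
Let $\f$ and $\chi$ be as in the Theorem, with $\chi$ of class $C^2$
and $\chi(-\infty)=-\infty$. Then {\rm(\ref{e:chain})} holds for
$\psi=\f$.
\end{cor}

\begin{proof}
Such a weight is strictly increasing. Put $u=\chi\circ\f$, and for
$t>1$ let $s=-\chi(-t)$. Then $u_s=\chi\circ\f_t$ and
$\{u>-s\}=\{\f>-t\}$. On this set the measure $\om_u^n=\mu(u)$ equals
$\om_{\chi\circ\f_t}^n$, by (\ref{e:loc}). The identity for $\f_t$
therefore gives the identity for $\f$ on $\{\f>-t\}$, hence on
$\{\f>-\infty\}$. Neither side charges $\{\f=-\infty\}$, the left one
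by the Theorem and the right one by definition.
\end{proof}

Up to the indexing of the second sum, the terms on the right are the
twisted measures in the formula of \cite{CGZ}. The continuity of each
twisted operator along decreasing sequences is a separate result of
that paper, which is neither used nor reproved here.

\subsection{Quantitative statements}

The convexity of $\chi$ served only to make $u$ an $\om$-psh function,
and only the inequality $u\geq\chi\circ\f$ enters (\ref{e:main}). We
have therefore proved the following.

\begin{pro}\label{P:defect}
Let $u\leq0$ and $\f\leq-1$ be $\om$-psh. If $u\geq\chi\circ\f$ for
some increasing function $\chi:\R^-\to\R^-$, then
$$
V-\mu(u)(X)\leq nV\,\liminf_{t\to+\infty}\frac{|\chi(-t)|}{t}.
$$
\end{pro}

\begin{exas}
\text{ }

1) The constant $nV$ cannot be lowered. Take $X=\P^n$ with the
Fubini-Study form, and let $\om_\f$ be the current of integration
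along a hyperplane. For $\chi(x)=\e x$, $0<\e<1$, we have
$\mu(\e\f)=(1-\e)^n\om^n$. The loss of mass is $V(1-(1-\e)^n)$, which
is equivalent to $nV\e$ as $\e\to0$.

2) Let $\f\leq-1$ be any $\om$-psh function and $u=-(-\f)^p$, where
$0<p<1$. Then $\{u\leq-s\}=\{\f\leq-s^{1/p}\}$. Since $u\in\E$, we
infer from (\ref{e:loc}) and Lemma \ref{L:CLN} that
$$
\om_u^n(\{u\leq-s\})=m_u(s)\leq(\|\f\|_1+nVs)\,s^{-1/p}.
$$
Integrating against $qs^{q-1}ds$ on $[1,+\infty)$ shows that
$\int_X|u|^q\,\om_u^n<+\infty$ for $0<q<(1-p)/p$. This recovers the
known range of finite energy exponents (see
\cite[Proposition 2.14]{Da} and \cite[Lemma 2.4]{DGL}).
\end{exas}

\begin{thebibliography}{XXXX}

\bibitem[BT1]{BT82} E. BEDFORD and B. A. TAYLOR: A new capacity for
plurisubharmonic functions. Acta Math. {\bf 149} (1982), 1--40.

\bibitem[BT2]{BT87} E. BEDFORD and B. A. TAYLOR: Fine topology,
\v{S}ilov boundary, and $(dd^c)^n$. J. Funct. Anal. {\bf 72} (1987),
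225--251.

\bibitem[CGZ]{CGZ} D. COMAN, V. GUEDJ and A. ZERIAHI: Domains of
definition of Monge-Amp\`ere operators on compact K\"ahler manifolds.
Math. Z. {\bf 259} (2008), 393--418. Numbering as in arXiv:0705.4529.

\bibitem[DDP]{DDP} Q.-T. DANG, H.-S. DO and H. H. PHAM: Singularities
vs non-pluripolar Monge-Amp\`ere masses. arXiv:2503.07534.

\bibitem[Da]{Da} T. DARVAS: Geometric pluripotential theory on
K\"ahler manifolds. arXiv:1902.01982.

\bibitem[DDL]{DDL} T. DARVAS, E. DI NEZZA and C. H. LU: Monotonicity
of nonpluripolar products and complex Monge-Amp\`ere equations with
prescribed singularity. Anal. PDE {\bf 11} (2018), 2049--2087.

\bibitem[De]{De93} J.-P. DEMAILLY: Monge-Amp\`ere operators, Lelong
numbers and intersection theory. Complex analysis and geometry,
115--193, Univ. Ser. Math., Plenum, New York (1993).

\bibitem[DGL]{DGL} E. DI NEZZA, V. GUEDJ and C. H. LU: Finite entropy
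vs finite energy. arXiv:2006.07061.

\bibitem[GZ1]{GZ05} V. GUEDJ and A. ZERIAHI: Intrinsic capacities on
compact K\"ahler manifolds. J. Geom. Anal. {\bf 15} (2005), 607--639.

\bibitem[GZ2]{GZ07} V. GUEDJ and A. ZERIAHI: The weighted
Monge-Amp\`ere energy of quasiplurisubharmonic functions. J. Funct.
Anal. {\bf 250} (2007), 442--482.

\bibitem[L]{Lu} C. H. LU: Comparison of Monge-Amp\`ere capacities.
Ann. Polon. Math. {\bf 126} (2021), 31--53. Numbering as in
arXiv:2005.04264.

\bibitem[WN]{WN} D. WITT NYSTR\"OM: Monotonicity of non-pluripolar
Monge-Amp\`ere masses. Indiana Univ. Math. J. {\bf 68} (2019),
579--591.

\end{thebibliography}
\end{document}
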